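# Chaos and integrability near a pair of homoclinic figure-eights, with a classification for the coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hamiltonian system that describes the real standing waves of two coupled cubic Schrödinger equations. Its origin is a saddle with two homoclinic figure-eights. When the two self-interaction coefficients are equal, we prove a dichotomy for all values of the coupling and of the frequencies. Either the system is in one of three classical integrable cases, or it has positive topological entropy in every level $H^{-1}(h)$ with $h$ small and of a suitable sign. For unequal coefficients we prove the same outside an explicit countable union of surfaces in the parameter space. No small parameter or numerical computation is used. The proof rests on an alternative that holds for general analytic potentials with two reflection symmetries: the four loops either generate chaos in nearby levels or are accompanied by a continuum of homoclinic orbits. We analyze the second possibility in complex time.

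## 1. Introduction

The aim of this paper is to decide when the standing waves of the coupled nonlinear Schrödinger equations (CNLSE)

$$i\partial_z\Psi_1+\partial_t^2\Psi_1+(A|\Psi_1|^2+B|\Psi_2|^2)\Psi_1=0,\qquad i\partial_z\Psi_2+\partial_t^2\Psi_2+(B|\Psi_1|^2+C|\Psi_2|^2)\Psi_2=0$$

are chaotic. Here $A,C>0$ and $B\in\mathbb R$. After rescaling and relabeling, a standing wave with positive frequencies and real profiles has the form $(e^{iz}x(t),e^{i\mu^2z}y(t))$, where $\mu\ge1$ and

$$\ddot x=x-(Ax^2+By^2)x,\qquad \ddot y=\mu^2y-(Bx^2+Cy^2)y. \tag{1.1}$$

The origin $O$ is a saddle with eigenvalues $\pm1,\pm\mu$. Each of the invariant planes $\{y=\dot y=0\}$ and $\{x=\dot x=0\}$ contains a homoclinic figure-eight.

For transverse loops that approach a real saddle along the leading directions, Turaev and Shilnikov [TS, T] described the nearby energy levels by a Markov chain. Variational constructions of chaos near such a saddle are given in [BR, BB]. Transversality by itself does not imply chaos, as Devaney's integrable example shows [D]. For a single leading figure-eight, the Markov chain consists of periodic orbits only.

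The study of the symmetric configuration in (1.1) goes back to Eleonskii, Korolev, Kulagin and Shilnikov [EKKS]. Near the nonleading figure-eight, the critical level $\{H=0\}$ was described by Bakrani, Lamb and Turaev [BLT], and the other levels by Bakrani [B1]. Under the nondegeneracy conditions of [B1], the only recurrent orbits in the noncritical levels are a few periodic ones. The union of all four loops was studied in the critical level by Shilnikov and Turaev [ST] for $\mu=1$, and recently by Bakrani [B2] for $1<\mu<2$. These works construct stable and unstable manifolds of the loops. They obtain multi-pulse homoclinic orbits under the hypothesis that these manifolds intersect transversely.

The known integrable cases of (1.1) were found by direct methods and by the Painlevé test [H, LS]. Monodromy and differential Galois theory give obstructions to integrability [Z, MRS, YY], and are related to bifurcations of the loops in [BY]. Such obstructions do not produce real chaotic orbits. As far as we know, chaos has not previously been established for all the nonintegrable values of the coupling.

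We show here that, although each figure-eight alone is tame, orbits that switch between the two in the noncritical levels are chaotic except in very rigid situations. For (1.1) we then determine these situations.

### 1.1. Problem setting and results

Consider the Hamiltonian

$$H=\tfrac12(\dot x^2+\dot y^2-x^2-\mu^2y^2)+F(x^2,y^2),\qquad\mu\ge1, \tag{1.2}$$

where $F$ is real-analytic and vanishes at the origin together with its differential. System (1.1) corresponds to $F=\frac14(Ax^4+2Bx^2y^2+Cy^4)$. Write $X=(x,\dot x,y,\dot y)$. The flow $\varphi_t$ commutes with the maps $S_1$ and $S_2$ that change the signs of $(x,\dot x)$ and of $(y,\dot y)$, respectively. It is reversed by the map $R$ that changes the signs of the velocities.

We call the system **chaotic** if there are $c,h_0>0$ and a choice of sign with the following property. For every $h$ of that sign with $0<|h|<h_0$, the level $\{H=h\}$ contains a compact invariant set on which the flow has topological entropy at least $c/|\log|h||$.

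Our first result concerns the standard model $A=C$.

**Theorem A.** *Let $A=C>0$, $B\in\mathbb R$ and $\mu\ge1$. Then (1.1) is chaotic unless*

$$B=0,\qquad\text{or}\qquad B=A,\qquad\text{or}\qquad B=3A\ \text{ and }\ \mu=1. \tag{1.3}$$

The cases (1.3) are integrable. In the first the variables separate, and in the third they separate after a rotation by $\pi/4$. The second is the Manakov case, with the integral

$$\tfrac A2(x\dot y-y\dot x)^2-(\mu^2-1)\big(\dot x^2-x^2+\tfrac A2x^2(x^2+y^2)\big).$$

**Corollary.** *Let $A=C$. System (1.1) has a real-analytic first integral on $\mathbb R^4$ independent of $H$ if and only if (1.3) holds. Otherwise, all levels close to $\{H=0\}$ on one side contain hyperbolic horseshoes.*

For general coefficients put $\gamma=1/\mu$. When $B>0$, define $\nu_1,\nu_2>0$ by

$$\nu_1(\nu_1+1)=2B/A,\qquad\nu_2(\nu_2+1)=2B/C.$$

Let $\mathcal E$ be the set of parameters with $B>0$ that satisfy one of the following:

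- $\mu>1$, $\nu_1-\mu$ is a positive integer, and $\nu_2\le\gamma$;
- $\mu>1$, $\nu_1=\mu$ and $\nu_2=\gamma$;
- $\mu=1$, and $\nu_1$ or $\nu_2$ is an integer.

**Theorem B.** *Outside $\mathcal E$, system (1.1) is chaotic unless $B=0$ or $A=B=C$.*

On the part of $\mathcal E$ with $\mu>1$ we have $C\ge\mu^3A$. So the classification is complete for all $B<0$, and for all $B$ when $\mu>1$ and $C<\mu^3A$. Some exceptions are necessary, since $\mathcal E$ contains the two remaining known integrable cases, $\mu=2$ with $A:2B:C=1:6:8$ or $1:12:16$. We do not classify the points of $\mathcal E$ with $A\ne C$. We also make no claim about the level $h=0$ or about the super-homoclinic conjecture of [BLT].

The main geometric step holds for the general system (1.2).

*Assumption 1.* The plane $\{y=\dot y=0\}$ contains a pair of homoclinic loops $\Gamma_1^\pm$, on which $\pm x>0$. The plane $\{x=\dot x=0\}$ contains a pair $\Gamma_2^\pm$, on which $\pm y>0$.

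*Assumption 2.* The manifolds $W^u(O)$ and $W^s(O)$ intersect transversely in $\{H=0\}$ along $\Gamma_1^\pm$.

Nothing is assumed about the transversality of $\Gamma_2^\pm$. Let $\Sigma\subset\{\dot y=0\}$ be a small cross-section at the turning point of $\Gamma_2^+$. In each level we use $(x,\dot x)$ as coordinates on $\Sigma$. The pieces of $W^u(O)$ and $W^s(O)$ along $\Gamma_2^+$ cut $\Sigma$ in analytic curves $\mathcal U=-\mathcal U$ and $\mathcal S=R\,\mathcal U$ through the origin. We will see that the orbits of $W^u(O)$ running close to $\Gamma_1^+$, on one side of it, next follow $\Gamma_2^+$. They cut $\Sigma$ in an analytic arc $\mathcal L$ that tends to the origin.

**Theorem C.** *Under Assumptions 1 and 2, at least one of the following holds.*

1. *The system is chaotic, with invariant sets in any prescribed neighborhood of $\Gamma_1^\pm\cup\Gamma_2^\pm\cup\{O\}$.*
2. *$\mathcal L\subset\mathcal S$.*
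3. *$\mathcal L$ lies in one coordinate axis of $\Sigma$, and $\mathcal U$ lies in the other.*

In cases 2 and 3 there is a continuum of homoclinic orbits to $O$. In case 1 our orbits make pulses along $\Gamma_2^\pm$ with any prescribed sequence of signs.

Section 2 estimates the trajectories near $O$, and Section 3 gives a criterion for positive entropy. Theorem C is proved in Section 4. In Section 5 we deduce Theorems A and B from four lemmas, whose proofs are postponed to Sections 6 and 7.

## 2. Trajectories near the equilibrium $O$

The equations of (1.2) are $\ddot x=(1-q_1)x$ and $\ddot y=(\mu^2-q_2)y$, with $q_i=O(x^2+y^2)$.

By Poincaré's theorem, the flow on $W^u_{\rm loc}(O)$ is analytically and equivariantly linearizable. Indeed, the only possible resonant monomial is forbidden by $S_2$. So there is a map $\Phi$, holomorphic near $0\in\mathbb C^2$, such that $\Phi(ae^t,be^{\mu t})$ is a solution. Its $x$- and $y$-components satisfy $x/a,\,y/b=1+O(|a|^2+|b|^2)$. We put

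$$\Phi_V(t)=\Phi(e^t,Ve^{\mu t})$$

and continue this solution by the flow. Thus $\Phi_0$ parametrizes $\Gamma_1^+$.

Start from the coordinates $u_1,v_1=\frac12(x\mp\dot x)$ and $u_2,v_2=\frac12(y\mp\dot y/\mu)$. Straighten $W^s_{\rm loc}(O)$ and $W^u_{\rm loc}(O)$ by an equivariant holomorphic change that differs from the identity by cubic terms. With $\Lambda=\operatorname{diag}(1,\mu)$, we obtain

$$\dot u=(-\Lambda+O(|X|^2))u,\qquad\dot v=(\Lambda+O(|X|^2))v,\qquad H=-2u_1v_1-2\mu^2u_2v_2+O(|X|^4). \tag{2.1}$$

The two symmetries give, in addition,

$$\begin{aligned}\dot u_2+\mu u_2,\ \ \dot v_2-\mu v_2&=O\big(|X|^2(|u_2|+|v_2|)\big),\\ \dot v_1-v_1&=O(|X|^2|v_1|)+O\big(|u_1v_2|(|u_2|+|v_2|)\big).\end{aligned} \tag{2.2}$$

For small $\delta>0$, let $\mathcal B=\{|u|\le\delta,\ |v|\le\delta\}$. Orbits enter $\mathcal B$ transversely through $|u|=\delta$ and leave transversely through $|v|=\delta$. Put $S^u=\{u=0,\ |v|=\delta\}$.

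**Lemma 2.1.** *An orbit that crosses $\mathcal B$ in time $\tau$ has $H=O(e^{-\tau})$. Consider a sequence of crossings whose entry points converge to that of $\Gamma_1^+$ and whose exit points converge to $p$. Then $p\in S^u$, and $e^\tau H$ converges to a number with the sign of $-v_1(p)$. This number is zero exactly when $v_1(p)=0$.*

*Proof.* By (2.1), $|u|$ decays and $|v|$ grows exponentially, so $\int_0^\tau|X|^2dt=O(\delta^2)$. Using (2.1) again, we get $|u|\le2\delta e^{-t}$ and $|v|\le2\delta e^{t-\tau}$. The first claim follows by evaluating $H$ at $t=\tau/2$.

Along the sequence, $\tau\to\infty$, so $p\in S^u$. On $[0,\tau/2]$, the function $w=e^tu$ satisfies $\dot w=(I-\Lambda)w+O(e^{-2t})$. Hence $w(\tau/2)\to(a^-,0)$, where $a^->0$ is the limit of $e^tu_1$ along $\Gamma_1^+$.

Similarly, $e^{\tau/2}v(\tau/2)$ is bounded. Its first component tends to $a^+=\lim_{t\to-\infty}e^{-t}v_1$, taken along the orbit of $p$. By (2.2), $a^+$ has the sign of $v_1(p)$. Finally, $e^\tau H\to-2a^-a^+$. ∎

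We next define a cross-section in $\{H=h\}$ that shrinks to $O$ as $h\to0$. Let $\sigma=-\operatorname{sgn}h$ and $Q=[-k,k]^2$, where $k\le1/2$ if $\mu=1$. For $(U,V)\in Q$, put

$$Z_h(U,V)=\big((1+\sigma)\rho,\ (1-\sigma)\rho,\ (V+U)\rho^\mu,\ \mu(V-U)\rho^\mu\big).$$

At this point $H=-2\sigma\rho^2-2\mu^2UV\rho^{2\mu}+O(\rho^4)$. For small $h\neq0$, the equation $H=h$ therefore determines a unique small $\rho>0$. It is continuous in $(U,V)$, and $\rho\asymp|h|^{1/2}$.

The set $Z_h(Q)$ lies in $\{\dot x=0\}$ if $h<0$ and in $\{x=0\}$ if $h>0$. It is transverse to the flow, and

$$S_2Z_h(U,V)=Z_h(-U,-V),\qquad RZ_h(U,V)\in\{Z_h(V,U),\ S_1Z_h(V,U)\}. \tag{2.3}$$

**Lemma 2.2.** *Let $X(t)$ be the solution with $X(t_0)=Z_h(U,V)$, where $t_0=\log\rho$. There is $t_1$, independent of small $h$, such that on $[t_0,t_1]$*

$$\begin{aligned}x&=(e^t+\sigma\rho^2e^{-t})(1+O(e^{2t})),&\dot x&=O(e^t),\\ y&=Ve^{\mu t}+U\rho^{2\mu}e^{-\mu t}+O\big((|U|+|V|)e^{(\mu+2)t}\big),&\dot y&=O\big((|U|+|V|)e^{\mu t}\big).\end{aligned}$$

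*As $h\to0$, we have $X\to\Phi_V$ on compact time intervals, uniformly in $(U,V)$.*

*Proof.* The leading terms solve the linear system with the given initial data. The corrections are

$$-\int_{t_0}^t\sinh(t-s)\,q_1x\,ds\qquad\text{and}\qquad-\mu^{-1}\int_{t_0}^t\sinh(\mu(t-s))\,q_2y\,ds.$$

As long as $X=O(e^t)$, we have $q_i=O(e^{2t})$. The two Volterra operators then have norm $O(e^{2t})$ with the weights $e^t+\sigma\rho^2e^{-t}$ and $e^{\mu t}$, respectively. A continuity argument gives the estimates for $t_1$ sufficiently negative.

Any limit of these solutions lies in $W^u(O)$ and satisfies $e^{-t}x\to1$ and $e^{-\mu t}y\to V$ as $t\to-\infty$. Hence it is $\Phi_V$. ∎

## 3. Poincaré maps and a criterion for positive entropy

Call a path in $Q$ *vertical* if it joins the sides $V=\pm k$, and *horizontal* if it joins the sides $U=\pm k$. The following lemma is a reversible version of the topological horseshoes of Kennedy–Yorke [KY] and Papini–Zanolin [PZ].

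**Lemma 3.1.** *Let $D\subset Q$ be compact, with $D\cap(-D)=\emptyset$. Let $P(p)=\varphi_{t(p)}(Z_h(p))$ be injective on $D$, where $t:D\to(0,L]$ is continuous. Let $R_*$ be $R$ or $S_1R$, and suppose that*

$$P(\alpha\cap D)\cap R_*P(\alpha'\cap D)\ne\emptyset\quad\text{for all vertical paths }\alpha,\alpha'. \tag{3.1}$$

*Then $\{H=h\}$ contains a compact invariant set with entropy at least $(\log2)/(2L)$.*

*Proof.* Let a bar denote the exchange of $U$ and $V$. If $P(p)=R_*P(p')$, set $T_+(p)=\overline{p'}$. This defines a continuous injective map on a compact set $D_+\subset D$. By reversibility and (2.3), the orbit of $Z_h(p)$ reaches $Z_h(T_+p)$, or its image under $S_1$, after time $t(p)+t(p')\le2L$.

Define $T_-(p)=-T_+(-p)$ on $D_-=-D_+$. The maps $T_\pm$ have disjoint domains and disjoint ranges. By (3.1), the preimage of any horizontal path under either map meets every vertical path.

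For a word $\iota_1\dots\iota_n$ in the signs $\pm$, let $K_n$ be the range of $T_{\iota_n}\circ\dots\circ T_{\iota_1}$, with $K_0=Q$. We claim that the compact set $K_n$ meets every horizontal path.

Assume this for $n$. By the Hex theorem [G], every neighborhood of $K_n$ contains a vertical path. For a horizontal path $\beta$, the compact set $T_{\iota_{n+1}}^{-1}(\beta)$ meets all these vertical paths, and so it meets $K_n$. This proves the claim for $n+1$.

Thus all words are realized. By compactness, the corresponding return map on $Z_h(Q)\cup S_1Z_h(Q)$ has a compact invariant set that factors onto the full two-sided 2-shift. By Abramov's formula, its suspension has entropy at least $(\log2)/(2L)$. The natural map from the suspension to $\mathbb R^4$ is bounded-to-one, since the section is transverse to the flow. It therefore preserves entropy [Bo]. ∎

In our applications, $P$ is the first exit from $\mathcal B$ followed by Poincaré maps along a prescribed route. It is injective because $x$ and $\dot x$ are positive from $t_0$ until that exit, so the orbit does not meet $Z_h(Q)$ again before leaving $\mathcal B$. We will always have $L=O(|\log|h||)$.

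To verify (3.1) we use an elementary fact. Call two planar arcs *linked* if they lie in a closed disc or rectangle, meet its boundary only at their four distinct endpoints, and the endpoints of one separate those of the other. A path *follows* an arc if it stays close to the arc and joins points close to its two ends.

Paths that follow linked arcs closely enough must intersect. To see this, prolong them by short segments to the boundary of a slightly larger disc or rectangle. The segments added to one path miss the other path, and the Jordan curve theorem applies.

## 4. Proof of Theorem C

By Assumption 2, there is a small $\epsilon>0$ such that, for $0<|V|\le\epsilon$, the orbit $\Phi_V$ follows $\Gamma_1^+$ and enters $\mathcal B$ off $W^s_{\rm loc}(O)$. Let $\ell(V)$ be its next exit point. The map $\ell$ is analytic and injective, its image misses $S^u$, and $\ell(-V)=S_2\ell(V)$.

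Apply Lemma 2.1 with $H=0$. It shows that all limit points of $\ell(V)$ as $V\to0$ lie in $S^u\cap\{v_1=0\}$. This set consists of the exit points of $\Gamma_2^+$ and $\Gamma_2^-$. By connectedness and symmetry, $\ell(V)$ tends to one of them as $V\to0^+$ and to the other as $V\to0^-$. The branch that tends to $\Gamma_2^+$ is carried by the flow to the arc $\mathcal L\subset\Sigma$.

It follows that, for $\sigma=\pm1$, the set

$$\mathcal A_\sigma=\ell([-\epsilon,0))\cup\big(S^u\cap\{\sigma v_1\ge0\}\big)\cup\ell((0,\epsilon])$$

is a simple arc with ends $\ell(\pm\epsilon)$.

Take $Q=[-\epsilon,\epsilon]^2$ and a small $h\ne0$. The orbit of $Z_h(p)$ follows $\Gamma_1^+$ and enters $\mathcal B$. Since $h\neq0$, it leaves $\mathcal B$ again, at a point $E_h(p)$ that depends continuously on $p$. By Lemmas 2.1 and 2.2, this takes time $O(|\log|h||)$.

Let $h\to0$ with $\sigma=-\operatorname{sgn}h$ fixed, and let $p\to(U,V)$. If $V\ne0$, then $E_h(p)\to\ell(V)$ by Lemma 2.2. If $V=0$, then by Lemma 2.1 all limit points of $E_h(p)$ lie in $S^u\cap\{\sigma v_1\ge0\}$. Hence the images of all vertical paths follow $\mathcal A_\sigma$, arbitrarily closely as $h\to0$.

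Now take a small circle of radius $r$ about the origin of $\Sigma\cap\{H=0\}$. It meets $\mathcal U$ at two points $\pm\zeta_0$. Let $\zeta$ be the first point at which $\mathcal L$, traced from the origin, meets the circle. Then $\zeta\ne\pm\zeta_0$.

Let $\mathcal A'_\sigma$ be the subarc of $\mathcal A_\sigma$ whose image in $\Sigma$ runs from $\zeta$ to the origin along $\mathcal L$, and then along $\mathcal U$ to the circle. This image ends at $\zeta_0$ for one value of $\sigma$, and at $-\zeta_0$ for the other.

Choose a homeomorphism $\chi:\mathcal A_\sigma\to[0,1]$, extend it continuously to $\mathbb R^4$, and put

$$D=\{p\in Q:\ \chi(E_h(p))\in\chi(\mathcal A_\sigma')\}.$$

For small $h$, the set $E_h(D)$ is close to $\mathcal A'_\sigma$. Hence the flow carries it on to $\Sigma$, and this defines $P$. Also $D\cap(-D)=\emptyset$, because $E_h(-D)$ is close to $\Gamma_2^-$. Every vertical path has a subpath in $D$ whose image under $P$ follows the image of $\mathcal A'_\sigma$ in $\Sigma$.

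The reversors $R$ and $S_1R$ act on $\Sigma$ as the reflections in the two coordinate axes. By Lemma 3.1, it is therefore enough to find $\sigma$ and a reflection $R_*$ such that the image of $\mathcal A'_\sigma$ is linked with its mirror image.

The point $\zeta$ divides the open half-circle between $\zeta_0$ and $-\zeta_0$ that contains it into two open arcs, one for each $\sigma$. Suppose that one of these arcs contains a point of a coordinate axis. Measuring angles from that point, write the arc as $(-a,b)$, where $a,b>0$ and $a+b<\pi$. Its mirror image is $(-b,a)$. The two pairs of endpoints separate each other unless $a=b$, and $a=b$ means that $\zeta=\pm R\zeta_0\in\mathcal S$.

If neither open arc meets an axis, then $\zeta$ and $\zeta_0$ lie on different axes.

So each small $r$ gives chaos, unless $\zeta\in\mathcal S$ or the points $\zeta,\zeta_0$ lie on different axes. If one of these exceptions occurs for uncountably many $r$, analyticity of $\mathcal L$ and $\mathcal U$ gives case 2 or case 3. Otherwise, arbitrarily small $r$ give chaos. Since $\delta$ and $\epsilon$ are also arbitrarily small, we are in case 1. ∎

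## 5. Proof of Theorems A and B

From now on we consider (1.1). The loops $\Gamma_1^+$ and $\Gamma_2^+$ are $x=\sqrt{2/A}\operatorname{sech}t$ and $y=\mu\sqrt{2/C}\operatorname{sech}\mu t$. The normal variational equations along them have the form

$$f''=\big(\kappa^2-\nu(\nu+1)\operatorname{sech}^2t\big)f. \tag{5.1}$$

Here $(\kappa,\nu)=(\mu,\nu_1)$ for $\Gamma_1$, and $(\kappa,\nu)=(\gamma,\nu_2)$ for $\Gamma_2$, in the time $\mu t$.

For $\kappa>-1$, equation (5.1) has the solution

$$J_\kappa(t)=e^{\kappa t}\,{}_2F_1\big(-\nu,\nu+1;1+\kappa;\tfrac12(1+\tanh t)\big),$$

which equals $e^{\kappa t}(1+O(e^{2t}))$ as $t\to-\infty$. For $0<|\kappa|<1$, the hypergeometric connection formula reads

$$J_\kappa(t)=\frac{\Gamma(1+\kappa)\Gamma(\kappa)}{\Gamma(1+\kappa+\nu)\Gamma(\kappa-\nu)}J_{-\kappa}(-t)+\frac{\sin\pi\nu}{\sin\pi\kappa}J_\kappa(-t). \tag{5.2}$$

For every $\kappa>0$, the first coefficient is the limit of $e^{-\kappa t}J_\kappa$ at $+\infty$. So a loop fails to be transverse exactly when $B>0$ and $\nu-\kappa\in\{0,1,2,\dots\}$.

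Two ranges of parameters are treated directly.

**Lemma 5.1.** *If $\mu>1$, $B>0$, $\nu_1>\mu$ and $\nu_2>\gamma$, then (1.1) is chaotic.*

**Lemma 5.2.** *If $B>0$, $\nu_1=\mu>1$ and $C\ne\mu^3A$, then (1.1) is chaotic.*

The next two lemmas deal with cases 2 and 3 of Theorem C. We identify a solution of the variational equation along $\Gamma_2^+$ with its initial vector in $\Sigma$. For example, $\mathcal U$ is tangent to $J_\gamma$.

**Lemma 5.3.** *If $\mu>1$ and $\Gamma_1$ is transverse, then $\mathcal L$ approaches the origin in the direction of $\pm J_{-\gamma}$.*

**Lemma 5.4.** *Let $B\ne0$, and let $\Gamma_1$ be transverse. Suppose that $\mathcal L$ lies in an analytic curve $\mathcal K=-\mathcal K$ that passes through the origin transversely to $\mathcal U$. Then $B>0$, and $\nu_1$ is a positive integer $n$. If moreover $n<\mu$, then $C\ge B$, with equality if and only if $n=1$.*

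*Proof of Theorem B.* Take parameters outside $\mathcal E$ with $B\neq0$, and suppose that the system is not chaotic.

If $\mu=1$, both pairs of loops are transverse. Case 3 of Theorem C is impossible, since it gives $\mathcal U=\mathcal S$. In case 2, Lemma 5.4 with $\mathcal K=\mathcal S$ shows that $B>0$ and that $\nu_1$ is an integer. This is a contradiction.

Let $\mu>1$. Lemmas 5.1 and 5.2, together with the definition of $\mathcal E$, show that $\Gamma_1$ is transverse. So case 2 or case 3 of Theorem C holds. Let $\mathcal K$ be $\mathcal S$ in case 2, and the axis containing $\mathcal L$ in case 3. By Lemma 5.3, $\mathcal K$ is tangent to $J_{-\gamma}$, and hence transverse to $\mathcal U$. Lemma 5.4 gives $B>0$ and $\nu_1=n$. Transversality of $\Gamma_1$ gives $n\ne\mu$.

In case 2, $J_{-\gamma}$ decays at $+\infty$. By (5.2), $\nu_2$ is a positive integer, so $B\ge C$ and $\nu_2>\gamma$. Lemma 5.1 now forces $n<\mu$. By Lemma 5.4, $n=1$ and $C=B$. That is, $A=B=C$.

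In case 3, each of $J_\gamma$ and $J_{-\gamma}$ is even or odd. So the first coefficient in (5.2) vanishes for both $\kappa=\gamma$ and $\kappa=-\gamma$. Then $\nu_2\pm\gamma$ are both integers, which means that $\mu=2$ and $\nu_2\in\frac12+\mathbb Z$. Transversality of $\Gamma_1$ leaves only $n=1$. Lemma 5.4 then gives $C=B$, that is, $\nu_2=1$. This is a contradiction. ∎

*Proof of Theorem A.* If $\mu>1$, then $C<\mu^3A$, and Theorem B applies. If $\mu=1$, $B<3A$ and $B\ne0,A$, then $2B/A$ is not of the form $n(n+1)$, and Theorem B applies again.

If $\mu=1$ and $B>3A$, rotate the $(x,y)$-plane by $\pi/4$. We obtain (1.1) with the coefficients $A'=C'=(A+B)/2$ and $B'=(3A-B)/2<0$. Theorem B applies once more. ∎

*Proof of the Corollary.* A compact invariant set of positive entropy for a smooth three-dimensional flow yields a hyperbolic horseshoe [K, LY]. An analytic first integral is constant on any component of a regular level that contains a horseshoe [M].

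So, in the chaotic case, any analytic integral $I$ satisfies $dI\wedge dH=0$ on a component of each level in an interval. A proper analytic set cannot contain open pieces of uncountably many levels. Hence $dI\wedge dH\equiv0$. ∎

## 6. Proofs of Lemmas 5.1 and 5.2

*Proof of Lemma 5.1.* We find a positive homoclinic orbit along which $W^u(O)$ and $W^s(O)$ cross topologically. Positive solutions in this range are known from variational methods [AC], but we need the crossing. The resulting horseshoe is a topological form of the one in [TS].

For $V>0$, both $\dot x$ and $\dot y$ are positive along $\Phi_V$ near $t=-\infty$. They cannot stay positive forever, since $\{H=0\}$ is compact and contains no equilibrium except $O$. Let $t(V)$ be the first zero of $\dot x\dot y$.

Up to this time, $q_1=Ax^2+By^2$ and $q_2=Bx^2+Cy^2$ increase strictly. If $\dot x$ vanishes at $t(V)$, then $\ddot x<0$ there. Otherwise we would have $q_1<1$ at all earlier times, and $\dot x$ would be increasing. The same holds for $y$. Thus $t(V)$ and $g(V)=(\dot y-\dot x)|_{t(V)}$ are continuous.

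When $\nu>\kappa>0$, the derivative of $J_\kappa$ is negative somewhere in $(-\infty,0)$. Indeed, suppose not, and put $s=\operatorname{sech}t$. The Wronskian $s^\nu J_\kappa'-(s^\nu)'J_\kappa$ vanishes at $-\infty$ and has derivative $(\kappa^2-\nu^2)s^\nu J_\kappa<0$. But at $t=0$ it equals $J_\kappa'(0)\ge0$.

Apply this fact near $\Gamma_1^+$ and near $\Gamma_2^+$. It gives $g<0$ for small $V$ and $g>0$ for large $V$.

Near a zero of $g$, the first zeros $t_x,t_y$ of $\dot x,\dot y$ are analytic in $V$, and $g$ has the sign of $t_y-t_x$. The set of non-isolated zeros of $g$ is therefore open and closed, and hence empty. So $g$ changes sign at an isolated zero $V_*$.

At the time $t_*=t(V_*)$, both velocities vanish. Take the cross-section $\{\dot x=0\}$ there, with coordinates $(y,\dot y)$. The orbits $\Phi_V$ cut it in a curve on which $\dot y$ changes sign at $V_*$. We claim that this curve is locally a graph over $y$.

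Let $(\xi,\eta)=\partial_V(x,y)$ at $V_*$, and suppose that $\eta(t_*)=0$. Differentiating $H=0$ gives $\ddot x\xi+\ddot y\eta=0$ at $t_*$, so $\xi(t_*)=0$ as well. Hence $a=\xi/\dot x$ and $b=\eta/\dot y$ are smooth on $(-\infty,t_*]$. They tend to $0$ and $1/(\mu V_*)$, respectively, at $-\infty$.

The variational equations give

$$(\dot x^2\dot a)^{\boldsymbol\cdot}=2Bxy\dot x\dot y\,(a-b)=-(\dot y^2\dot b)^{\boldsymbol\cdot}.$$

Multiplying by $a$ and $b$ and integrating, we get

$$\int_{-\infty}^{t_*}\big(\dot x^2\dot a^2+\dot y^2\dot b^2+2Bxy\dot x\dot y(a-b)^2\big)dt=0.$$

Thus $a=b$, which contradicts the limits at $-\infty$. This proves the claim.

So, over a short interval $I$ around $V_*$, the curve is linked with its image under $R$. Take $k>\max I$ and $D=[-k,k]\times I$, and let $P$ be the flow map to the section. Lemma 2.2 gives (3.1) for all small $h\ne0$. ∎

*Proof of Lemma 5.2.* Here $B=\frac12\mu(\mu+1)A$. Let $x_0$ be the $x$-component of $\Phi_0$, and let $t_*$ be its turning time. Then $x_0^\mu$ solves the normal variational equation.

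Along any solution with $x>0$ and $H=h$, set

$$W=x^\mu\dot y-\mu x^{\mu-1}\dot xy,\qquad G=\dot y^2-\mu^2y^2+Bx^2y^2+\tfrac C2y^4.$$

Using (1.1) and $\dot x^2=2h+x^2-\frac A2x^4-G$, we obtain the exact identity

$$\dot W=(\mu B-C)x^\mu y^3+\mu(\mu-1)x^{\mu-2}y\,(G-2h). \tag{6.1}$$

Start at $Z_h(U,V)$, with $U=O(|h|^{1/2})$ and $V=\theta|h|^{1/2}$ for bounded $\theta$. Follow the orbit to the section $\{\dot x=0\}$ near time $t_*$, where $W=x^\mu\dot y$. At the start, $W=0$ if $h>0$, and $W=O(|h|^{\mu+1/2})=o(|h|^{3/2})$ if $h<0$.

By Lemma 2.2, as $h\to0$,

$$x\to x_0,\qquad|h|^{-1/2}y\to\theta x_0^\mu,\qquad|h|^{-1}G\to\tfrac12\mu A\theta^2x_0^{2\mu+2}.$$

The same lemma bounds $|h|^{-3/2}\dot W$ by $O(e^{(2\mu-2)t})$ for $t\ge t_0+1$. Its integral over $[t_0,t_0+1]$ is $O(\rho^{2\mu-2})$, because $\mu-2>-1$. Integrating (6.1) and using dominated convergence, we find that on the section

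$$|h|^{-3/2}x^\mu\dot y\ \to\ (\mu^3A-C)\,\theta^3\int_{-\infty}^{t_*}x_0^{4\mu}dt-2\mu(\mu-1)\operatorname{sgn}(h)\,\theta\int_{-\infty}^{t_*}x_0^{2\mu-2}dt,$$

uniformly in $|h|^{-1/2}(U,V)$.

Choose $\operatorname{sgn}h=\operatorname{sgn}(\mu^3A-C)$. The right side then has a simple zero $\theta_*>0$. Take $k=2\theta_*|h|^{1/2}$ and $D=[-k,k]\times[k/4,k]$, and let $P$ be the flow map to the section.

In the coordinates $(|h|^{-1/2}y,|h|^{-3/2}\dot y)$, the map $P$ converges to a curve

$$\big(c_1\theta,\ c_2\theta(\theta^2-\theta_*^2)\big),\qquad\theta_*/2\le\theta\le2\theta_*,$$

with $c_1c_2\ne0$. This curve is linked with its image under $R$, so Lemma 3.1 applies. ∎

## 7. Complex time and the proofs of Lemmas 5.3 and 5.4

Throughout this section $\Gamma_1$ is transverse. We shift time so that $x_0=\sqrt{2/A}\operatorname{sech}t$.

### 7.1. The passage from $\Gamma_1$ to $\Gamma_2$

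For small complex $V$, let $p(V)$ be the point at which $\Phi_V$ returns to the section $\{u_1=\delta\}$. By symmetry, at this point

$$u_2=O(V),\qquad v_1=O(V^2),\qquad v_2=dV+O(V^3).$$

Transversality means that $d\ne0$. Changing the sign of $V$ if necessary, assume $d>0$. Since $J_\mu'/J_\mu\to\mu$ at $+\infty$, we have $|u_2|\le|v_2|/2$ at $p(V)$ when $\delta$ is small.

Write $V=e^\omega$, with $|\operatorname{Im}\omega|\le K:=\pi\mu+2$ and $\operatorname{Re}\omega$ very negative. Let $X_\omega$ be the solution with $X_\omega(0)=p(V)$, and put $\tau_0(\omega)=(\log(\delta/d)-\omega)/\mu$.

We claim that $X_\omega$ is holomorphic in the rectangle $0\le t':=\operatorname{Re}t\le\operatorname{Re}\tau_0+1$, $|\operatorname{Im}t|\le2K$, and that there

$$\begin{gathered}u_1=\delta e^{-t}(1+O(\delta^2)),\qquad u_2=O(\delta e^{-t'}),\qquad v_2=\delta e^{\mu(t-\tau_0)}(1+O(\delta^2)),\\ |v_1|\le M_\delta|V|^2e^{t'}\Big(1+\int_0^{t'}e^{(2\mu-2)s}ds\Big).\end{gathered} \tag{7.1}$$

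Only the constant $M_\delta$ depends on $\delta$.

To prove this, integrate first in the imaginary direction and then in the real direction. Assume provisionally that

$$|u|\le2\delta e^{-t'},\qquad|v_1|\le|v_2|\le2\delta|e^{\mu(t-\tau_0)}|.$$

Then $\int|X|^2|dt|=O(\delta^2)$, and (2.1) gives the estimates for $u$. By (2.2), the inequality $|u_2|\le|v_2|$ persists, and the estimate for $v_2$ follows. The last equation of (2.2) becomes

$$\dot v_1=(1+O(|X|^2))v_1+O(|u_1||v_2|^2),$$

and Gronwall's inequality gives the estimate for $v_1$. For small $\delta$, and then small $V$, these estimates improve the provisional bounds. This proves (7.1).

By Rouché's theorem, $v_2=\delta$ at a time $\tau(\omega)=\tau_0(\omega)+O(\delta^2)$ that is holomorphic in $\omega$. The point $Y(\omega)=X_\omega(\tau(\omega))$ tends to $\Gamma_2^+$ as $\operatorname{Re}\omega\to-\infty$, and

$$\log u_1(Y(\omega))=\omega/\mu+\mathrm{const}+O(\delta^2). \tag{7.2}$$

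*Proof of Lemma 5.3.* Let $V\to0^+$ through real values. Shift time by $\tau$, and divide the $x$-component by $u_1(Y)$. By (7.1), subsequences converge to nonzero solutions $\xi$ of the normal variational equation along $\Gamma_2^+$.

Since $\mu>1$, (7.1) gives $v_1=O(u_1e^{2\mu t})$ in the shifted time. Also $2v_1=x+\dot x+O(|X|^2(|u_1|+|v_1|))$. Hence $\xi+\dot\xi=O(e^{(2\mu-1)t})$ as $t\to-\infty$.

The solution $J_{-\gamma}$ obeys this bound, and $J_\gamma$ does not, because $2\mu-1>1$. So $\xi$ is a multiple of $J_{-\gamma}$. ∎

### 7.2. Monodromy of the unstable manifold

We now prove Lemma 5.4. The idea of comparing two complex continuations of a separatrix is due to Ziglin [Z]. Residues in higher variational equations are used as obstructions to integrability in [MRS]. Here we have no first integral, and the hypothesis $\mathcal L\subset\mathcal K$ takes its place.

Let $\Phi^0_V$ be the continuation of $\Phi_V$ along the real axis. Let $\Phi_V^1$ be its continuation along the line $\operatorname{Im}t=\pi$, and then down to the real axis at large positive $t$. The two paths enclose the pole $i\pi/2$ of $x_0$. We show that

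$$\Phi_V^1(t)=\Phi^0_{\hat V}(t+\varsigma), \tag{7.3}$$

where $\hat V(V)$ is odd, $\varsigma(V)$ is even, and both are holomorphic and vanish at $0$.

Pull $\mathcal K$ back to the section $\{v_2=\delta,\ H=0\}$ and complexify it. In this section $\mathcal U$ is $\{u_1=0\}$, so $u_1$ is a coordinate on $\mathcal K$. We have $Y(\omega)\in\mathcal K$ for real $\omega$, and hence for all $\omega$ by analyticity.

Fix a real $\omega$, and put $\omega'=\omega+i\pi\mu$. The definition of $\Phi_V$ gives

$$\Phi_V(t+i\pi)=S_1\Phi_{Ve^{i\pi\mu}}(t).$$

So $\Phi^1_V$ is a time shift of $\tilde X(t)=S_1X_{\omega'}(t-i\pi)$. This solution passes through $S_1Y(\omega')\in\mathcal K$ at time $\tau_0(\omega)+O(\delta^2)$.

By (7.2), $u_1(S_1Y(\omega'))=u_1(Y(\omega))(1+O(\delta^2))$. By Rouché's theorem, there is $\hat\omega=\omega+O(\delta^2)$ such that $Y(\hat\omega)$ has exactly this value of $u_1$. Since $u_1$ is a coordinate on $\mathcal K$, we get $Y(\hat\omega)=S_1Y(\omega')$.

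By uniqueness of solutions, $\tilde X$ is $X_{\hat\omega}$ shifted in time by $O(\delta^2)$. Thus, for all small $V>0$, the solution $\Phi^1_V$ meets $\{u_1=\delta\}$ at a point of the embedded holomorphic curve $p(\cdot)$. Analyticity and the symmetry $S_2$ now give (7.3).

Expand $\Phi_V$ as

$$x=x_0+V^2\xi+\dots,\qquad y=V\eta+V^3\eta_3+\dots.$$

Put $N=2B/A$, $s=\operatorname{sech}t$ and $q=\mu^2-Ns^2$. Then $\ddot\eta=q\eta$, and $\eta$ is a multiple of $J_\mu$.

At first order, (7.3) reads $e^{i\pi\mu}\eta(t-i\pi)=\hat V'(0)\eta(t)$ for large $t$. Since $e^{-\mu t}\eta$ has a nonzero limit, $\hat V'(0)=1$. So $\eta$ is single-valued near $i\pi/2$.

This point is a regular singular point, with exponents given by $r(r-1)=N$. One exponent must therefore be an integer. As $N\ne0$, we get $N=n(n+1)$ with $n\ge1$. This proves the first assertion of Lemma 5.4.

Now $\eta$ is $e^{\mu t}$ times a polynomial of degree $n$ in $\tanh t$. Split it as $\eta=\phi+\psi$, according to parity about $i\pi/2$, where $\phi$ has a pole of order $n$. Both parts solve $\ddot f=qf$.

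If $\psi$ were zero, then $\eta(i\pi-t)=\pm\eta(t)$, and $\eta$ would decay at $+\infty$. This contradicts transversality. So $\psi$ has a zero of order exactly $n+1$.

Put

$$E=\dot\eta^2-q\eta^2,\qquad E_\phi=\dot\phi^2-q\phi^2,\qquad e=\dot\phi\dot\psi-q\phi\psi.$$

The odd part of $E$ is $2e$, and it has at most a simple pole. The terms of order $V^2$ in $H=0$ give

$$(\xi/\dot x_0)^{\boldsymbol\cdot}=-E/(2\dot x_0^2).$$

The function $1/\dot x_0^2$ is even and has a zero of order four, so the right side has no residue. Thus $\xi$ is single-valued, and (7.3) gives $\varsigma=O(V^4)$.

At order $V^3$, (7.3) now says that the monodromy changes $\eta_3$ by a multiple of $\eta$. So $\eta\dot\eta_3-\dot\eta\eta_3$ is single-valued. Its derivative is $-C\eta^4-2Bx_0\xi\eta^2$.

Since $\dot E=2Bx_0\dot x_0\eta^2$, integration by parts gives

$$\operatorname{Res}\Big(C\eta^4+\frac{E^2}{2\dot x_0^2}\Big)=0,$$

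where all residues are taken at $i\pi/2$. Only odd terms with a pole contribute. With $\vartheta=\tanh t$ and $\dot x_0^2=\frac2As^2\vartheta^2$, we arrive at

$$C\operatorname{Res}(\phi^3\psi)+\frac A4\operatorname{Res}\frac{E_\phi\,e}{s^2\vartheta^2}=0. \tag{7.4}$$

### 7.3. The sign of the residue

It remains to show that, for $n<\mu$, relation (7.4) gives $C\ge B$, with equality exactly when $n=1$.

Use $1/s=\cosh t$ as a local coordinate at the pole. Relation (7.4) is homogeneous in $\phi$ and in $\psi$ separately, so we may normalize

$$\phi^2=\sum_{j\le n}a_js^{2j},\qquad\phi\psi=\sum_{l\ge0}c_ls^{-2l-1},\qquad a_n=c_0=1.$$

Both series solve $\dddot f=4q\dot f+2\dot qf$. For a series $\sum f_js^{2j}$, this equation is

$$2j(\mu^2-j^2)f_j=(2j-1)\big(N-j(j-1)\big)f_{j-1}. \tag{7.5}$$

Since $\mu>n$, it follows that $a_1,\dots,a_n>0$. Also $a_{-1}=0$. Taking $j=-l-\frac12$, we get, for $0\le l\le n-2$,

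$$\frac{c_{l+1}}{c_l}=\frac{2l+1}{2l+2}\cdot\frac{\mu^2-(l+\frac12)^2}{(n-l-\frac12)(n+l+\frac32)}\ge\frac12\cdot\frac{n+l+\frac12}{n+l+\frac32}>\frac16.$$

Write $\langle f\rangle=i\operatorname{Res}f$, and put $m_j=\langle s^{2j}\phi\psi\rangle$. We have $dt=d(1/s)/(i\sqrt{1-s^{-2}})$. Hence $m_j=0$ for $j\le0$, and

$$m_j=\sum_{l=0}^{j-1}c_lb_{j-1-l},\qquad\text{where}\quad(1-w)^{-1/2}=\sum_{l\geq 0} b_lw^l.$$

Here $b_0=1$, $b_1=\frac12$, and $b_l\ge\frac34b_{l-1}$ for $l\ge2$. So $m_j-\frac23m_{j-1}\ge c_{j-1}-\frac16c_{j-2}$, and therefore

$$m_1=1,\qquad m_j>\tfrac23m_{j-1}>0\quad(2\le j\le n). \tag{7.6}$$

Next, $dE_\phi=N\phi^2\,d(s^2)$ gives $E_\phi=N\sum_{j\ge0}a_js^{2j+2}/(j+1)+O(1)$. Put $z_j=\langle s^{2j}e/\vartheta^2\rangle$, and note that $z_j=0$ for $j\le0$. Since $AN=2B$, relation (7.4) becomes

$$\frac CB\sum_{j=1}^na_jm_j=-\frac12\sum_{j=1}^n\frac{a_jz_j}{j+1}. \tag{7.7}$$

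To compute $z_j$, use the identities

$$e=\tfrac12(\phi\psi)^{\boldsymbol{\cdot\cdot}}-2q\phi\psi,\qquad\dot e=-2Ns^2\vartheta\,\phi\psi.$$

The first identity and two integrations by parts give

$$\langle s^{2j}e\rangle=2(j^2-\mu^2)m_j+\big(2N-j(2j+1)\big)m_{j+1}.$$

The second identity, together with $\langle(s^{2j}e/\vartheta)^{\boldsymbol\cdot}\rangle=0$, gives

$$z_{j+1}=-2j\langle s^{2j}e\rangle-2Nm_{j+1}.$$

Combining the two, we obtain

$$-\tfrac12z_j=(2j-1)\big(N-(j-1)^2\big)m_j-2(j-1)\big(\mu^2-(j-1)^2\big)m_{j-1}.$$

Insert this into (7.7) and write $\mu^2-(j-1)^2=(\mu^2-j^2)+(2j-1)$. Eliminate $(\mu^2-j^2)a_j$ by (7.5), and shift the index in the resulting sum. The boundary term at $j=n$ vanishes because $N=n(n+1)$. We get

$$\frac CB\sum_{j=1}^na_jm_j=\sum_{j=1}^na_j\,(\alpha_jm_j-\beta_jm_{j-1}), \tag{7.8}$$

where

$$\alpha_j=\frac{(2j-1)(3j-1)}{j+1}+\frac{2(j-1)\big(N-j(j+1)\big)}{(j+1)(j+2)},\qquad\beta_j=\frac{2(j-1)(2j-1)}{j+1}.$$

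For $j=1$ we have $\alpha_1=1$ and $\beta_1=0$. For $2\le j\le n$, inequality (7.6) gives

$$\alpha_jm_j-\beta_jm_{j-1}\ge\big(\alpha_j-\tfrac32\beta_j\big)m_j\ge\frac{2(2j-1)}{j+1}\,m_j\ge2m_j.$$

All the weights $a_jm_j$ are positive. Hence $C=B$ if $n=1$, and $C>B$ if $n\ge2$. This completes the proof of Lemma 5.4. ∎

*Remark.* As a check on the algebra, evaluate (7.8) at $\mu=2$ for $n=2$ and $n=3$. Both give $C/B=8/3$. These are exactly the integrable cases $1:6:8$ and $1:12:16$.
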